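\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\tr{{\rm tr}}
\def\IR{{\mathbb R}}
\def\IQ{{\mathbb Q}}
\def\IZ{{\mathbb Z}}
\def\IC{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Exotic Trace Identities in $SL(2,{\bf C})$, Free Groups of Units, and Arithmetic Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marshall and Martin placed the good words of two-generator Kleinian group theory inside a group of integral polynomial solutions of a quaternion norm equation. We determine the structure of this group, and the lattices at which its values are discrete. In \S3 we exhibit a signed sum of nine words in three matrices which has determinant identically $1$ but is not a word. In \S5 we show that a limit set which is not enlarged by this operation is the projective line over a closed subfield. We deduce in \S6 that the Marshall--Martin groups are free of infinite rank, with the words as a free factor. In \S7 we prove that a non-elementary geometrically finite Kleinian group is arithmetic if and only if adjoining the values of the nine-term sum gives a finite extension. Consequently the integral solutions, evaluated at a lattice, form a discrete group when the lattice is arithmetic and a dense group otherwise. In \S8 we show that they are discrete on no open set of parameters.
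\end{abstract}

\section{Introduction.}

The relation $A+A^{-1}=\tr(A)I$ in $SL(2,\IC)$ lies behind the trace calculus of Fricke and Klein \cite{FK}. It turns the trace of a word in given matrices into an integral polynomial in a few basic traces. It also turns the word itself into a combination of a few basic words, with such polynomials as coefficients. For two generators $f$ and $g$ the convenient variables are
\[ \beta=\beta(f)=\tr^2(f)-4, \qquad \gamma=\gamma(f,g)=\tr[f,g]-2, \]
where $[f,g]=fgf^{-1}g^{-1}$. Gehring and Martin \cite{GM} found a large class of {\em good words} $w$ for which $\gamma(f,w)$ is a polynomial in $\beta$ and $\gamma$ alone. Combined with J\o rgensen's inequality \cite{J1}, these polynomials exclude regions of parameter space from containing discrete groups. They were a principal tool in the identification of the smallest hyperbolic $3$-orbifold \cite{GM2,MM2}.

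Marshall and Martin \cite{MM} explained these polynomials by means of a quaternion algebra. Put $\beta=2(u-1)$ and $\gamma=-(u-1)(v-1)$. Each word of even length in $f$ and $gfg^{-1}$ then gives four polynomials in $u$ and $v$ with
\begin{equation}\label{norm}
R^2-(u^2-1)S^2-(v^2-1)T^2+(u^2-1)(v^2-1)W^2=1 .
\end{equation}
The solutions of (\ref{norm}) with $R(1,1)=1$ multiply as quaternions, and they form a chain of groups
\[ {\cal W}\leq{\cal V}\leq{\cal U}\leq{\cal U}_1 . \]
Here ${\cal W}$ consists of the solutions coming from words, ${\cal V}$ of those integral over $\IZ[\beta,\gamma]$, ${\cal U}$ of those with rational coefficients, and ${\cal U}_1$ of those with real coefficients. Precise definitions are in \S4. Evaluating ${\cal V}$ at a pair $f,g$ gives a subgroup ${\cal V}(f,g)$ of $SL(2,\IC)$.

For a single matrix the analogue of (\ref{norm}) is the polynomial Pell equation. Its solutions are Chebyshev polynomials, so up to sign they all come from words. This raises two questions about (\ref{norm}). How far are the integral solutions from being words? When is the group of their values discrete? In \cite[\S\S9, 10]{MM} one finds an arithmetic condition sufficient for discreteness, and a reformulation of discreteness as an infinite family of inequalities. We shall see that for lattices arithmeticity is also necessary.

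Our results all come from one identity.

\begin{theorem}\label{A}
For all $A,B,C\in SL(2,\IC)$, and with $X=AB-BA$, the matrix
\begin{equation}\label{E}
E(A,B,C)=I+XC\big((AB)^2-(BA)^{-2}\big)[A,B]^{-1}[A^{-1},B^{-1}]^{-1}C^{-1}X
\end{equation}
has determinant $1$. The map $E$ is not a word map.
\end{theorem}

When multiplied out, $E$ is a sum of nine words with coefficients $\pm1$. More generally, let ${\cal E}_n$ be the set of maps $SL(2,\IC)^n\to SL(2,\IC)$ given by integral combinations of words whose coefficients sum to $1$. It is a group under pointwise multiplication, and it contains the free group ${\cal F}_n$ of word maps. We call its other elements {\em exotic}.

\begin{theorem}[Structure]\label{B}
The groups ${\cal V}$, ${\cal U}$ and ${\cal U}_1$ are free of infinite rank, and ${\cal W}$ is a free factor of rank three in each of them. For $n\geq2$ the group ${\cal E}_n$ is free of infinite rank, and ${\cal F}_n$ is a free factor.
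\end{theorem}

A word map preserves every subgroup of $SL(2,\IC)$. The map $E$ is far more selective. For a subgroup $\Gamma$ we write
\[ \Gamma^E=\big\langle\,\Gamma,\; E(A,B,C)\;:\;A,B,C\in\Gamma\,\big\rangle . \]
We call a group {\em arithmetic} if it is commensurable with a conjugate of an arithmetic lattice of $SL(2,\IC)$ or of $SL(2,\IR)$.

\begin{theorem}[Arithmeticity]\label{C}
Let $\Gamma<SL(2,\IC)$ be discrete, non-elementary and geometrically finite. Then $\Gamma$ has finite index in $\Gamma^E$ if and only if $\Gamma$ is arithmetic.
\end{theorem}

Note that finite co-volume, or finite co-area, is part of the conclusion. For the equation (\ref{norm}) we obtain the following.

\begin{theorem}[Discreteness]\label{D}
Let $f,g\in SL(2,\IC)$, and suppose $\Gamma=\langle f,gfg^{-1}\rangle$ is non-elementary.
\begin{enumerate}
\item If $\Gamma$ lies in an arithmetic group, then ${\cal V}(f,g)$ is discrete. If $\Gamma$ is a non-arithmetic lattice of $SL(2,\IC)$, then ${\cal V}(f,g)$ is dense in $SL(2,\IC)$.
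\item If ${\cal V}(f,g)$ is discrete, then its limit set is a circle or the whole sphere. If it is also geometrically finite, then it is arithmetic.
\item The set of pairs $(f,g)$ for which ${\cal V}(f,g)$ is discrete has empty interior.
\end{enumerate}
\end{theorem}

Thus, at the parameters of a lattice, the polynomials of words respect discreteness, while the full set of integral solutions of (\ref{norm}) detects arithmeticity.

\medskip

Several ingredients are classical. The half-turn $AB-BA$ is due to J\o rgensen \cite{J2}. Lackenby, Long and Reid \cite{LLR} used the fact that it commensurates an arithmetic group, and Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} characterise arithmetic hyperbolic lattices by an abundance of finite symmetry groups in the commensurator. Like their result, ours rests on Margulis' commensurator theorem \cite{Mar}. The method of proving freeness is that of Ihara and Serre \cite{Ih,Se}, and the recovery of a field from involutions of a projective line goes back to von Staudt. The new point is that conjugation by J\o rgensen's half-turn, which has a denominator, becomes an integral polynomial operation on a normal subgroup of the free group. It therefore yields identities valid in all groups at once.

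That ${\cal U}$ is not finitely generated is stated in \cite[\S8.1]{MM}, with an argument credited to Reid. The argument specialises ${\cal U}$ into arithmetic Fuchsian groups, and it needs the image to have finite index, a point not discussed there. Theorem \ref{C} supplies this when the image is finitely generated. Our proof in \S6 is different and also covers ${\cal V}$ and ${\cal U}_1$.

We fall short of a complete answer in two respects. We do not give a free basis of ${\cal V}$. Nor do we decide whether ${\cal V}(f,g)$ can be discrete and geometrically infinite without lying in an arithmetic group.

\section{Background on limit sets and trees.}

Throughout, $K$ is either $\IC$ or a field of Laurent series $k((\tau^{-1}))$, where $k$ has characteristic $0$. In the second case a series with leading term $c\tau^d$ has absolute value $e^d$, and we call $d$ its {\em order}. We write $\hat K=K\cup\{\infty\}$ for the projective line.

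An element $A\in SL(2,K)$ is {\em loxodromic} if it has an eigenvalue in $K$ of absolute value greater than $1$. It then has an attracting fixed point $A^+$ and a repelling fixed point $A^-$ in $\hat K$. A subgroup $\Gamma$, discrete or not, is {\em non-elementary} if it contains two loxodromics with no common fixed point. Its {\em limit set} $\Lambda(\Gamma)$ is the closure of the set of fixed points of its loxodromics. We use three standard facts. Their usual proofs need only the attracting and repelling behaviour of loxodromics, and apply to both kinds of field.

\begin{lemma}\label{standard}
Let $\Gamma<SL(2,K)$ be non-elementary, with limit set $\Lambda$.
\begin{enumerate}
\item $\Lambda$ has no isolated points, and every $\Gamma$-orbit in $\Lambda$ is dense in $\Lambda$.
\item The pairs $(A^+,A^-)$, with $A\in\Gamma$ loxodromic, are dense in $\Lambda\times\Lambda$.
\item If $A$ and $B$ are loxodromics with no common fixed point, then for large $m$ the elements $A^m$ and $B^m$ freely generate a group whose nontrivial elements are all loxodromic.
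\end{enumerate}
\end{lemma}

We also need a family of involutions of $\hat K$.

\begin{lemma}\label{inv}
Let $p,q,r,s\in\hat K$ with $\{p,q\}\cap\{r,s\}=\emptyset$, where we allow $p=q$ and $r=s$. There is a unique M\"obius involution $\iota_{p,q;r,s}$ which sends $p$ to $q$ and $r$ to $s$, and it depends continuously on the four points. In particular
\begin{equation}\label{staudt}
\iota_{\infty,\infty;r,s}(z)=r+s-z,\qquad \iota_{0,\infty;r,s}(z)=rs/z .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Involutions are represented by invertible matrices $Y$ of trace zero. Through $b(x,y)=\det(x,Yy)$ these correspond to the non-degenerate symmetric bilinear forms on $K^2$, and $Y$ sends the line $p$ to the line $q$ exactly when $b(p,q)=0$.

The conditions $b(p,q)=b(r,s)=0$ are two independent linear conditions on a three-dimensional space. They therefore determine $b$ up to a scalar, and do so continuously. If this $b$ were degenerate, its kernel would be one of $p,q$ and also one of $r,s$, which is excluded. \hfill$\Box$

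\medskip

When $K=k((\tau^{-1}))$, the group $PGL(2,K)$ acts on the Bruhat--Tits tree ${\cal T}$, whose space of ends is $\hat K$; see \cite[Chapter II]{Se}. The neighbours of the standard vertex $o$ correspond to the points of $k\cup\{\infty\}$. For $M\in SL(2,K)$ the distance from $o$ to $Mo$ is twice the largest order of an entry of $M$. Hence $SL(2,K)$ preserves the set of {\em even} vertices, those at even distance from $o$, and inverts no edge.

If $\tr(M)$ has positive order, then $M$ is loxodromic and fixes no vertex. A subgroup of $SL(2,K)$ which acts freely on the vertices is the fundamental group of its quotient graph, and so is a free group.

\section{Matrix Identities.}

Let $A,B\in SL(2,K)$, and put $X=AB-BA$ and $\gamma=\tr[A,B]-2$. Then
\begin{equation}\label{X}
X^2=\gamma I,\qquad XA=A^{-1}X,\qquad XB=B^{-1}X .
\end{equation}
To see this, note that $X$, $XA$ and $XB$ have trace zero, so each is the negative of its own adjugate. This gives the last two equations. Also $X=([A,B]-I)BA$ has determinant $-\gamma$, which gives the first.

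Now define the words
\[ P=[A,B],\qquad Q=[A^{-1},B^{-1}],\qquad D=D(A,B)=[P,Q] . \]
The word $D$ is nontrivial in the free group, since $PQ$ and $QP$ are distinct reduced words.

\begin{lemma}\label{conj}
If $\gamma\neq0$, then for every $C\in SL(2,K)$,
\begin{equation}\label{Econj}
E(A,B,C)=X\,CDC^{-1}\,X^{-1} .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $Y=(BA)^{-1}$. Then $P=I+XY$ and $Q=I+YX$, and (\ref{X}) gives $XY=ABX$. Hence
\[ PQ-QP=XY^2X-YX^2Y=\gamma\big((AB)^2-(BA)^{-2}\big), \]
and so
\[ D=I+(PQ-QP)P^{-1}Q^{-1}=I+\gamma\big((AB)^2-(BA)^{-2}\big)P^{-1}Q^{-1}. \]
Conjugate this by $XC$ and use $\gamma X^{-1}=X$. The result is (\ref{E}). \hfill$\Box$

\medskip

The condition $\gamma\neq0$ holds on a dense set of triples, so $\det E=1$ identically. This is the first assertion of Theorem \ref{A}. The second is proved at the end of \S5.

We note two features of (\ref{E}) for later use. Its coefficients sum to $1$. In each of its nine words the exponent sums of $A$, $B$ and $C$ are even.

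\section{Quaternion Algebras and their units.}

Call a subgroup $\Gamma$ of $SL(2,K)$ {\em $E$-closed} if $\Gamma^E=\Gamma$. We check that the groups of Theorem \ref{B} are all preserved by $E$.

The adjugate of $\sum n_iw_i$ is $\sum n_iw_i^{-1}$, so ${\cal E}_n$ is indeed a group. Substituting three of its elements into (\ref{E}) gives another integral combination of words, with determinant $1$ and coefficient sum $1$. Thus ${\cal E}_n$ is preserved by $E$.

Next let ${\cal Q}$ be the quaternion algebra over $\IR(u,v)$ with ${\bf i}^2=u^2-1$, ${\bf j}^2=v^2-1$ and ${\bf k}={\bf ij}=-{\bf ji}$. We write $(R,S,T,W)$ for $R+S{\bf i}+T{\bf j}+W{\bf k}$. The norm of this element is the left side of (\ref{norm}).

The group ${\cal U}_1$ consists of the elements of norm $1$ with components in $\IR[u,v]$ and $R(1,1)=1$. The subgroup ${\cal U}$ consists of those with components in $\IQ[u,v]$. The subgroup ${\cal W}$ is generated by
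\[ {\bf w}_1=(u,1,0,0),\quad {\bf w}_2=(u,v,0,-1),\quad {\bf w}_3=\tfrac12(1+u+v-uv,\,v-1,\,1-u,\,-1). \]
We take the following two facts from \cite[\S7]{MM}.

\begin{itemize}
\item[(a)] Put $s=(u-1)S$, $t=T/(u-1)$ and $e=S+(v-1)W$. The elements of ${\cal U}_1$ for which $2R$, $2s$, $2t$, $2W$ and $e$ lie in $\IZ[\beta,\gamma]$ form a group ${\cal V}$ containing ${\cal W}$. For these elements $R-s$ and $t-W$ also lie in $\IZ[\beta,\gamma]$.
\item[(b)] Suppose $\beta(f)\neq0,-4$ and $\gamma(f,g)\neq0$. Evaluation at the corresponding $(u,v)$ gives a ring homomorphism from the quaternions with polynomial components to $M_2(\IC)$. It sends ${\bf w}_1,{\bf w}_2,{\bf w}_3$ to $f^2$, $gf^2g^{-1}$, $[g,f]$.
\end{itemize}

\begin{lemma}\label{span}
${\cal V}$ is the set of integral combinations of elements of ${\cal W}$ which have norm $1$ and coefficient sum $1$.
\end{lemma}

\noindent{\bf Proof.} The integrality conditions in (a) are additive, and for a combination of elements of ${\cal W}$ the value $R(1,1)$ is the sum of the coefficients. So the combinations described lie in ${\cal V}$.

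Conversely, comparing components shows that an element of ${\cal V}$ equals $c_0+c_1{\bf w}_1+c_2{\bf w}_2+c_3{\bf w}_3$, where
\[ c_3=-2t,\quad c_2=t-W,\quad c_1=e-c_2,\quad c_0=(R-s)-e+2t+\gamma(t+W). \]
By (a) these coefficients lie in $\IZ[\beta,\gamma]$. Finally $\beta={\bf w}_1+{\bf w}_1^{-1}-2$ and $\gamma={\bf w}_3+{\bf w}_3^{-1}-2$ are themselves integral combinations of elements of ${\cal W}$. \hfill$\Box$

\medskip

It follows from the definitions and this lemma that ${\cal V}$, ${\cal U}$ and ${\cal U}_1$ are preserved by $E$.

Given $U\in{\cal V}$ and any $f,g\in SL(2,\IC)$, we define $U(f,g)$ by writing $U$ as an integral combination of elements of ${\cal W}$ and substituting $f^2$, $gf^2g^{-1}$, $[g,f]$ for the generators. By (b) and continuity, the result does not depend on the expression chosen, and its trace is $2R$ evaluated at $(\beta(f),\gamma(f,g))$. The matrices $U(f,g)$ form the group ${\cal V}(f,g)$, which is $E$-closed.

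\section{Limit sets.}

\begin{theorem}\label{field}
Let $\Gamma<SL(2,K)$ be non-elementary, and suppose that $\Gamma$ and $\Gamma^E$ have the same limit set $\Lambda$. Normalise by a M\"obius transformation so that $0,1,\infty\in\Lambda$. Then $\Lambda=L\cup\{\infty\}$ for a closed subfield $L$ of $K$.
\end{theorem}

\noindent{\bf Proof.} Let $A,B\in\Gamma$ be loxodromics with no common fixed point. By Lemma \ref{standard}(3), after replacing them by high powers we may assume that $D=D(A,B)$ is loxodromic. We have $\tr[A,B]\neq2$. By (\ref{X}), the matrix $X=AB-BA$ acts as an involution which interchanges the fixed points of $A$ and also those of $B$. That is,
\[ X=\iota_{A^+,A^-;B^+,B^-} . \]

For each $C\in\Gamma$, Lemma \ref{conj} shows that $E(A,B,C)$ is a loxodromic element of $\Gamma^E$ with
\begin{equation}\label{fix}
E(A,B,C)^+=X\big(C(D^+)\big).
\end{equation}
This point therefore lies in $\Lambda$. The points $C(D^+)$ are dense in $\Lambda$, so $X(\Lambda)\subset\Lambda$.

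Now let $p,q,r,s\in\Lambda$ with $\{p,q\}\cap\{r,s\}=\emptyset$. By Lemma \ref{standard}(1) and (2), this quadruple is a limit of quadruples $(A^+,A^-,B^+,B^-)$ of the kind just considered. Since $\Lambda$ is closed, Lemma \ref{inv} shows that $\iota_{p,q;r,s}$ maps $\Lambda$ into itself.

Put $L=\Lambda\setminus\{\infty\}$. The first formula in (\ref{staudt}) shows that $L$ is closed under $(r,s,z)\mapsto r+s-z$. As $0\in L$, it is an additive group. The second shows that $L\setminus\{0\}$ is closed under $(r,s,z)\mapsto rs/z$. As $1\in L$, it is a multiplicative group. \hfill$\Box$

\medskip

The closed subfields of $\IC$ are $\IR$ and $\IC$. So when $K=\IC$, the set $\Lambda$ in Theorem \ref{field} is a circle or the sphere.

If $E$ were a word map, then every subgroup of $SL(2,\IC)$ would be $E$-closed. This includes a Schottky group of rank two, whose limit set is a Cantor set. The contradiction completes the proof of Theorem \ref{A}.

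\section{Generation.}

In this section $K$ is a field of Laurent series. We prove Theorem \ref{B} by making each group act freely on ${\cal T}$, and then applying two lemmas.

\begin{lemma}\label{infinite}
Let $G<SL(2,K)$ be non-abelian and $E$-closed, and suppose that the trace of each nontrivial element has positive order. Then $G$ is free of infinite rank.
\end{lemma}

\noindent{\bf Proof.} The group acts freely on ${\cal T}$, so it is free. Two of its elements with a common fixed point in $\hat K$ have a commutator of trace $2$, and hence commute. So $G$ is non-elementary.

Suppose that $G$ is finitely generated. Then it preserves a subtree with finite quotient. This subtree is locally finite, because the action is free, and it contains the axis of every nontrivial element. Hence $\Lambda(G)$ lies in its set of ends and is compact.

On the other hand, Theorem \ref{field} shows that a M\"obius image of $\Lambda(G)$ contains $\IQ$. Any two distinct rationals are at distance $1$ in $K$, so $\IQ$ has no accumulation point in $\hat K$. This is a contradiction. \hfill$\Box$

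\begin{lemma}\label{factor}
Let $G<SL(2,K)$ act freely on ${\cal T}$, and let the subgroup $G_0$ preserve a subtree ${\cal T}_0$. Suppose that even vertices of ${\cal T}_0$ in the same $G$-orbit always lie in the same $G_0$-orbit. Then $G_0$ is a free factor of $G$.
\end{lemma}

\noindent{\bf Proof.} Suppose $g\in G$ carries an edge of ${\cal T}_0$ into ${\cal T}_0$, and let $x$ be the even endpoint of that edge. Then $gx=g_0x$ for some $g_0\in G_0$, and $g=g_0$ since the action is free. So the map of graphs ${\cal T}_0/G_0\to{\cal T}/G$ is injective on edges.

Its image is therefore obtained from ${\cal T}_0/G_0$ by identifying vertices, and the fundamental group of the image has $G_0$ as a free factor. The fundamental group of a connected subgraph of ${\cal T}/G$ is in turn a free factor of $G$. \hfill$\Box$

\subsection{The groups ${\cal V}$, ${\cal U}$ and ${\cal U}_1$.}

Take $k=\IR(\sigma)$, and set $u=\tau$ and $v=\sigma\tau$. The order of a polynomial in $u$ and $v$ is then its total degree. The field $K$ contains square roots $\xi=u+\cdots$ of $u^2-1$ and $\eta=v+\cdots$ of $v^2-1$. We embed ${\cal Q}$ in $M_2(K)$ by
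\begin{equation}\label{matrix}
(R,S,T,W)\mapsto\left[\begin{array}{cc}R+S\xi&(T+W\xi)\eta\\(T-W\xi)\eta&R-S\xi\end{array}\right].
\end{equation}

Suppose that an element of ${\cal U}_1$ has $R$ constant, so that $R=1$. On the square $-1<u,v<1$, equation (\ref{norm}) then says that a sum of three non-negative terms vanishes. Hence $S=T=W=0$. So every nontrivial element has a trace of positive order, and by Lemma \ref{infinite} the three groups are free of infinite rank.

To locate ${\cal W}$, consider $F=1+u+{\bf i}$ and $H=1+v+{\bf j}$ as elements of $PGL(2,K)$. Each moves $o$ a distance $1$. The four neighbours $Fo$, $F^{-1}o$, $Ho$, $H^{-1}o$ correspond to $\infty,0,1,-1$, so they are distinct. It follows that distinct reduced words in $F$ and $H$ send $o$ to distinct vertices. Multiplying out, we find that in $PGL(2,K)$
\[ {\bf w}_1=F^2,\qquad {\bf w}_2=HF^2H^{-1},\qquad {\bf w}_3=HFH^{-1}F^{-1}. \]
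Thus ${\cal W}$ is the subgroup of words of even length in the free group $\langle F,HFH^{-1}\rangle$, and it has rank three.

Let ${\cal T}_0$ be the union of the translates, under $\langle F,HFH^{-1}\rangle$, of the path through $Fo$, $o$, $Ho$, $HFo$. This is a subtree preserved by ${\cal W}$. Its even vertices form the two orbits ${\cal W}o$ and ${\cal W}FHo$. By Lemma \ref{factor} it remains to show that no $U\in{\cal U}_1$ has $Uo=FHo$.

Such a $U$ would move $o$ a distance $2$, so the entries in (\ref{matrix}) would have order at most $1$. Then $R$ has degree at most $1$, $S$ and $T$ are constant, $W=0$, and
\[ R^2=1+S^2(u^2-1)+T^2(v^2-1). \]
The right side has no terms in $u$, $v$ or $uv$. Since $R(1,1)=1$, it follows that $R$ is $1$, $u$ or $v$. So $U$ is one of $1$, $F^{\pm2}$, $H^{\pm2}$, and none of these sends $o$ to $FHo$.

\subsection{The groups ${\cal E}_n$.}

Take $k=\IQ(x_i,y_i,\sigma_i:1\leq i\leq n)$, put $t_i=\sigma_i\tau$, and let
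\[ A_i=\left[\begin{array}{cc}x_i&y_i\\1&1\end{array}\right]\left[\begin{array}{cc}t_i&0\\0&t_i^{-1}\end{array}\right]\left[\begin{array}{cc}x_i&y_i\\1&1\end{array}\right]^{-1}. \]
The $x_i,y_i,t_i$ are algebraically independent, and their complex specialisations give a dense subset of $SL(2,\IC)^n$. So evaluation at $(A_1,\ldots,A_n)$ embeds ${\cal E}_n$ in $SL(2,K)$.

For $U\in{\cal E}_n$ the trace is a Laurent polynomial
\[ \tr(U)=\sum_m c_m(x,y)\,t_1^{m_1}\cdots t_n^{m_n}. \]
The substitution $(x_i,y_i,t_i)\mapsto(y_i,x_i,t_i^{-1})$ fixes $A_i$. So the set of exponents $m$ which occur is invariant under a change of sign in any one coordinate. If some $m\neq0$ occurs, then one occurs with $\sum m_i>0$. As the $\sigma_i$ are independent, $\tr(U)$ then has positive order.

Otherwise $\tr(U)$ does not involve the $t_i$, and setting every $t_i=1$ gives $\tr(U)=2$. A real combination of elements of $SU(2)$ with determinant $1$ lies in $SU(2)$. Hence $U=I$ on $SU(2)^n$, and so everywhere by Zariski density. Thus every nontrivial element has a trace of positive order, and Lemma \ref{infinite} applies when $n\geq2$.

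Finally, each $A_i$ moves $o$ a distance $2$. The ${\cal F}_n$-translates of the segments $[o,A_io]$ form a subtree whose even vertices are the single orbit ${\cal F}_no$. By Lemma \ref{factor}, ${\cal F}_n$ is a free factor. This proves Theorem \ref{B}. \hfill$\Box$

\section{Arithmeticity.}

We now return to $K=\IC$. Write $\Gamma^{(2)}$ for the subgroup generated by the squares in $\Gamma$. We use the following known results.

\begin{itemize}
\item[(i)] Let $\Gamma$ be arithmetic. Its traces are algebraic integers. The traces of $\Gamma^{(2)}$ generate a number field $k\Gamma$, and the $k\Gamma$-span of $\Gamma^{(2)}$ is a quaternion algebra ${\cal A}\Gamma$. For every order ${\cal O}$ of ${\cal A}\Gamma$, the group ${\cal O}^1$ of elements of determinant $1$ is discrete and commensurable with $\Gamma$ \cite[Chapter 8]{MR}.
\item[(ii)] A lattice of $SL(2,\IR)$ or $SL(2,\IC)$ whose commensurator in that group is not discrete is arithmetic \cite[Chapter IX]{Mar}.
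\item[(iii)] A geometrically finite group has only finitely many conjugacy classes of loxodromics with a given trace, since the part of its convex core outside the cusps is compact. If its limit set is the sphere, it has finite co-volume. If its limit set is a circle, it has a Fuchsian subgroup of finite co-area and index at most two. See \cite{Bow}.
\end{itemize}

For a subgroup $\Delta$ of $SL(2,\IC)$, let $\Delta^*$ be the group of integral combinations of elements of $\Delta$ which have determinant $1$.

\begin{lemma}\label{order}
Let $\Gamma$ be arithmetic, and let $\Delta$ be a non-elementary subgroup of $\Gamma\cap{\cal A}\Gamma$. Then $\Delta^*\leq{\cal O}^1$ for some order ${\cal O}$ of ${\cal A}\Gamma$.
\end{lemma}

\noindent{\bf Proof.} Let ${\cal O}$ be the span of $\Delta$ over the integers of $k\Gamma$. This is a ring, and its elements have integral traces. Since $\Delta$ is irreducible, it contains a basis of ${\cal A}\Gamma$. The ring ${\cal O}$ lies in the lattice dual to this basis under the trace form. So ${\cal O}$ is finitely generated, and is an order. \hfill$\Box$

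\medskip

The next lemma turns the values of $E$ into elements of the commensurator.

\begin{lemma}\label{comm}
Let $G$ be non-elementary and geometrically finite, let $\Gamma$ have finite index in $G$, and let $D\in\Gamma$ be loxodromic. Suppose that $X\in SL(2,\IC)$ satisfies $X^2=-I$, and that $XCDC^{-1}X^{-1}\in G$ for all $C\in\Gamma$. Then $X$ commensurates $G$.
\end{lemma}

\noindent{\bf Proof.} Choose a $\Gamma$-conjugate $D'$ of $D$ which has no fixed point in common with $D$, and put
\[ {\cal Y}=\{Y\in SL(2,\IC)\;:\;YDY^{-1}\in G \mbox{ and } YD'Y^{-1}\in G\}. \]
This set is a union of cosets $GY$. We claim that there are only finitely many.

By (iii) there is a finite list $D_1,\ldots,D_m$ of elements of $G$ such that each coset contains a $Y$ with $YDY^{-1}=D_j$ for some $j$. The solutions of $YDY^{-1}=D_j$ form a coset of the centraliser of $D_j$ in $SL(2,\IC)$. This centraliser is a copy of $\IC^*$ in which $\langle D_j\rangle$ is cocompact. So we may choose all the representatives $Y$ from one compact set.

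As $G$ is discrete, the pair $(YDY^{-1},YD'Y^{-1})$ then takes only finitely many values. This pair determines $Y$ up to sign, which proves the claim.

By hypothesis $X\Gamma\subset{\cal Y}$. So the coset $GX$ has a finite orbit under right multiplication by $\Gamma$. Its stabiliser is $\Gamma\cap X^{-1}GX$, and hence $G\cap X^{-1}GX$ has finite index in $G$. Conjugation by $X$ interchanges $G$ and $X^{-1}GX$, so the intersection has finite index in both. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{C}.} Suppose first that $\Gamma$ is arithmetic, and put $\Delta=\Gamma^{(2)}$. By Lemma \ref{order} and (i), $\Delta$ has finite index in $\Delta^*$. The nine words in (\ref{E}) have even exponent sums, so their values on $\Gamma$ lie in $\Delta$. Hence $E(A,B,C)\in\Delta^*$ for all $A,B,C\in\Gamma$. Since $\Gamma$ normalises $\Delta^*$, the product $\Gamma\Delta^*$ is a group. It contains $\Gamma^E$, and it contains $\Gamma$ with finite index.

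Conversely, suppose that $\Gamma$ has finite index in $G=\Gamma^E$. Then $G$ is discrete and geometrically finite, and it has the same limit set $\Lambda$ as $\Gamma$. By Theorem \ref{field} we may assume that $\Lambda$ is $\IR\cup\{\infty\}$ or $\IC\cup\{\infty\}$. By (iii), $\Gamma$ is then commensurable with a lattice of $SL(2,\IR)$ or of $SL(2,\IC)$ respectively.

Let $A,B\in\Gamma$ be loxodromics with no common fixed point, and pass to powers so that $D(A,B)$ is loxodromic. Rescale $X=AB-BA$ to have determinant $1$. Lemmas \ref{conj} and \ref{comm} show that $\iota_{A^+,A^-;B^+,B^-}$ commensurates $\Gamma$.

As in \S5, the closure of the set of these involutions contains every map $z\mapsto r-z$ with $r\in\IR$. So the commensurator is not discrete. When $\Lambda$ is a circle the involutions lie in $PGL(2,\IR)$, and we pass to the subgroup $PSL(2,\IR)$ of index two. In both cases (ii) shows that $\Gamma$ is arithmetic. \hfill$\Box$

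\medskip

\noindent{\bf Proof of Theorem \ref{D}, parts 1 and 2.} The group ${\cal V}(f,g)$ is $E$-closed. It contains the group $\Delta$ of words of even length in $f$ and $h=gfg^{-1}$, which has index at most two in $\Gamma$. In particular it is non-elementary. Part 2 now follows from Theorems \ref{field} and \ref{C}.

Suppose that $\Gamma$ lies in an arithmetic group $\Gamma_1$. We have $\tr(f)\neq0$, since two involutions generate an elementary group. The elements $f^2$ and $h^2$ lie in ${\cal A}\Gamma_1$, and so does
\[ hf^{-1}=(h^2+I)(f^{-2}+I)/\tr^2(f). \]
Thus $\Delta\subset{\cal A}\Gamma_1$. By definition ${\cal V}(f,g)\leq\Delta^*$, and this group is discrete by Lemma \ref{order} and (i).

Suppose instead that $\Gamma$ is a non-arithmetic lattice of $SL(2,\IC)$. If ${\cal V}(f,g)$ were discrete, it would be a lattice commensurable with $\Gamma$, and arithmetic by part 2. So it is not discrete. The Lie algebra of its closure is then a nonzero real subspace of ${\mathfrak{sl}}(2,\IC)$ invariant under the lattice $\Delta$. By the Borel density theorem it is an ideal, and so it is all of ${\mathfrak{sl}}(2,\IC)$. \hfill$\Box$

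\section{Discreteness in families.}

Here we prove part 3 of Theorem \ref{D}. The first step follows Sullivan \cite{Su}.

Suppose that ${\cal V}(\theta)$ is discrete for all $\theta=(f,g)$ in a connected open set $\Omega$. By \S6.1 the trace of each nontrivial $U\in{\cal V}$ is a non-constant holomorphic function on $\Omega$. If it took a value in $[-2,2]$, then by the open mapping theorem $U$ would be an elliptic of infinite order at some point of $\Omega$. So $U(\theta)$ is always loxodromic. In particular evaluation is injective at every $\theta\in\Omega$, and the attracting fixed point $U^+(\theta)$ is holomorphic in $\theta$.

In a discrete group, two loxodromics with one common fixed point share both, and so they commute. By injectivity, whether two elements commute does not depend on $\theta$. Hence two of the functions $U^+$ which agree at one point agree throughout $\Omega$. As ${\cal V}$ is non-abelian, each ${\cal V}(\theta)$ is non-elementary. After conjugating by M\"obius transformations which depend holomorphically on $\theta$, we may assume that three of the functions $U^+$ are the constants $0$, $1$ and $\infty$.

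Restrict to a complex disk in $\Omega$, centred at $\theta_0$, on which $\tr(f^2)$ is not constant. The maps $U^+(\theta_0)\mapsto U^+(\theta)$ form a holomorphic motion. By the $\lambda$-lemma \cite{MSS} they extend to homeomorphisms
\[ h_\theta:\Lambda({\cal V}(\theta_0))\to\Lambda({\cal V}(\theta)), \]
which depend continuously on $\theta$ and conjugate the two actions of ${\cal V}$.

Let $A,B\in{\cal V}$ be elements which do not commute. Since ${\cal V}$ is free they generate a free group of rank two, so $D(A,B)\neq1$. For every $C\in{\cal V}$ the element $E(A,B,C)$ lies in ${\cal V}$, and (\ref{fix}) holds at every $\theta$. Therefore
\begin{equation}\label{equiv}
h_\theta\big(\iota_{p,q;r,s}(z)\big)=\iota_{h_\theta(p),h_\theta(q);h_\theta(r),h_\theta(s)}\big(h_\theta(z)\big)
\end{equation}
when $(p,q,r,s,z)$ is the value at $\theta_0$ of $(A^+,A^-,B^+,B^-,C(D^+))$. By Lemmas \ref{standard} and \ref{inv}, equation (\ref{equiv}) then holds for all points of the limit set with $\{p,q\}\cap\{r,s\}=\emptyset$.

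By Theorem \ref{field} this limit set is $L\cup\{\infty\}$, with $L=\IR$ or $L=\IC$. By (\ref{staudt}) and (\ref{equiv}), the map $h_\theta$ is a continuous homomorphism of fields from $L$ to $\IC$. So it is the identity or complex conjugation, and continuity in $\theta$ shows that it is the identity.

Thus the M\"obius transformation given by $f^2$ does not depend on $\theta$. This contradicts our choice of disk. \hfill$\Box$

\section{Examples and questions.}

\noindent{\bf Two-bridge links.} The group of a hyperbolic two-bridge link is generated by two parabolics, which we may write as $f$ and $gfg^{-1}$. Exactly four such groups are arithmetic \cite{GMM}: those of the figure-eight knot, the Whitehead link, and the links $6^2_2$ and $6^2_3$. At these four, ${\cal V}(f,g)$ is a lattice. At every other hyperbolic two-bridge link it is dense in $SL(2,\IC)$, so the polynomials $R$ occurring in ${\cal V}$ take a dense set of values there.

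\medskip

\noindent{\bf Excluding parameters.} Conjugation by $f$ preserves the words of even length in $f$ and $gfg^{-1}$, and $f^2$ is such a word. So $\langle f,{\cal V}(f,g)\rangle$ contains ${\cal V}(f,g)$ with index at most two. By Theorem \ref{D}, the numbers $\gamma(f,U(f,g))$, for $U\in{\cal V}$, satisfy all the usual inequalities for discrete groups when $\langle f,gfg^{-1}\rangle$ is a non-elementary subgroup of an arithmetic group. They are dense in $\IC$ when it is a non-arithmetic lattice. Exotic solutions may therefore be used alongside good words in a search for arithmetic groups, but not in a search for all discrete groups.

\medskip

We close with the questions left open in the introduction.

\begin{enumerate}
\item Is there an explicit free basis of ${\cal V}$, or of ${\cal E}_n$?
\item Can ${\cal V}(f,g)$ be discrete and non-elementary without lying in an arithmetic group? By Theorem \ref{D} such a group would be geometrically infinite, with limit set a circle or the sphere.
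\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBKS} M. Belolipetsky, N. Bogachev, A. Kolpakov and L. Slavich, {\em Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

\bibitem{Bow} B. H. Bowditch, {\em Geometrical finiteness for hyperbolic groups}, J. Funct. Anal., {\bf 113}, (1993), 245--317.

\bibitem{FK} R. Fricke and F. Klein, {\em Vorlesungen \"uber die Theorie der automorphen Functionen}, Teubner, Leipzig, 1897.

\bibitem{GMM} F. W. Gehring, C. Maclachlan and G. J. Martin, {\em Two-generator arithmetic Kleinian groups II}, Bull. London Math. Soc., {\bf 30}, (1998), 258--266.

\bibitem{GM} F. W. Gehring and G. J. Martin, {\em Commutators, collars and the geometry of M\"obius groups}, J. d'Analyse Math., {\bf 63}, (1994), 175--219.

\bibitem{GM2} F. W. Gehring and G. J. Martin, {\em Minimal co-volume hyperbolic lattices, I: The spherical points of a Kleinian group}, Ann. of Math., {\bf 170}, (2009), 123--161.

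\bibitem{Ih} Y. Ihara, {\em On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan, {\bf 18}, (1966), 219--235.

\bibitem{J1} T. J\o rgensen, {\em On discrete groups of M\"obius transformations}, Amer. J. Math., {\bf 98}, (1976), 739--749.

\bibitem{J2} T. J\o rgensen, {\em Compact 3-manifolds of constant negative curvature fibering over the circle}, Ann. of Math., {\bf 106}, (1977), 61--72.

\bibitem{LLR} M. Lackenby, D. D. Long and A. W. Reid, {\em Covering spaces of arithmetic 3-orbifolds}, Int. Math. Res. Not., (2008), Art. ID rnn036.

\bibitem{MR} C. Maclachlan and A. W. Reid, {\em The arithmetic of hyperbolic 3-manifolds}, Springer--Verlag, 2003.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, {\em On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup., {\bf 16}, (1983), 193--217.

\bibitem{Mar} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer--Verlag, 1991.

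\bibitem{MM2} T. H. Marshall and G. J. Martin, {\em Minimal co-volume hyperbolic lattices, II: Simple torsion in a Kleinian group}, Ann. of Math., {\bf 176}, (2012), 261--301.

\bibitem{MM} T. H. Marshall and G. J. Martin, {\em Polynomial trace identities in $SL(2,{\bf C})$, quaternion algebras, and two-generator Kleinian groups}, arXiv preprint, November 2019.

\bibitem{Se} J.-P. Serre, {\em Trees}, Springer--Verlag, 1980.

\bibitem{Su} D. Sullivan, {\em Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups}, Acta Math., {\bf 155}, (1985), 243--260.

\end{thebibliography}
\end{document}
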